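\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmCd}{Theorem $\mathbf{C}'$}

\theoremstyle{definition}
\newtheorem{Example}[thm]{Example}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\cP{\mathcal{P}}
\def\ZZ{\mathbb{Z}}
\def\la{\lambda}
\def\wt{\mathrm{wt}}

\title{Alcove walks, sign flips and saturated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Parkinson and Ram proved that the positively folded alcove walks of type $\la$ end exactly at the points $\mu$ of the saturated set $\Pi_\la$, and that each such point is reached by a walk of dimension $\langle\la+\mu,\rho\rangle$. We give a shorter proof with a single move: among the steps of a walk that belong to a given simple root, the last negative one is made positive. This move shows that no walk ends outside $\Pi_\la$, bounds the dimension, and builds a walk attaining the bound.
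\end{abstract}

\section*{Introduction}

Fix a reduced irreducible root system $R$, with simple roots $\alpha_1,\ldots,\alpha_n$, positive roots $R^+$, Weyl group $W_0$ and coweight lattice $P$, and put $\rho=\frac12\sum_{\beta\in R^+}\beta$. Write $\mu\preceq\nu$ when $\nu-\mu$ is a nonnegative integer combination of simple coroots. A dominant coweight $\la$ determines the saturated set
$$
\Pi_\la=\{\mu\in P\mid w\mu\preceq\la\textrm{ for all }w\in W_0\}.
$$

It also determines a set of alcove walks. Let $m_\la$ be the shortest element of the double coset $W_0t_\la W_0$ in the extended affine Weyl group, and let $W_0^\la\subseteq W_0$ consist of the shortest representatives of the left cosets of the stabiliser of $\la$. Choose any reduced expressions $\vec m_\la$ for $m_\la$ and $\vec u$ for each $u\in W_0^\la$. We write $\cP(\vec\la)$ for the set of positively folded alcove walks of the types $\vec u\cdot\vec m_\la$, and $\cP(\vec\la)_\mu$ for the subset of those whose end alcove lies in $t_\mu W_0$. (The definitions are in Section~\ref{sec:walks}.) The following is the main theorem of Parkinson and Ram~\cite{PR}. We keep their name for it, and include as part (b) the bound which says that the dimension in (c) is optimal.

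\begin{thmCd}
Let $\la\in P$ be dominant and let $\mu\in P$.
\begin{enumerate}
\item[(a)] If $\mu\notin\Pi_\la$ then $\cP(\vec\la)_\mu=\emptyset$.
\item[(b)] Every $p\in\cP(\vec\la)_\mu$ satisfies $\dim(p)\leq\langle\la+\mu,\rho\rangle$.
\item[(c)] If $\mu\in\Pi_\la$ then some $p\in\cP(\vec\la)_\mu$ satisfies $\dim(p)=\langle\la+\mu,\rho\rangle$.
\end{enumerate}
\end{thmCd}

By \cite[Proposition~1.1]{PR}, this theorem shows that $\Pi_\la$ is the set of weights of an irreducible representation, the support of a Macdonald spherical function, the image of a sphere in a thick affine building under a sector retraction, and the index set of the nonempty Mirkovi\'c--Vilonen intersections.

One can also argue in the other direction. Hitzelberger \cite{Hi1} obtains the existence of the galleries from representation theory and the character formula of Gaussent and Littelmann \cite{GL}. More recently, in a closely related model, Haines \cite{Hai} has identified the number of walks of maximal dimension with a weight multiplicity, and Wang \cite{Wa} has given these walks a crystal structure. The direct combinatorial proof is the one in \cite{PR}, whose method is reused in \cite{Hi2}. It treats the three parts with different tools. Part (a) is deduced from a result of \cite{Pa} on the Bruhat order. Part (b), which is also in \cite{GL} and \cite{Sc}, comes from following the final direction of a walk as its folds are introduced one by one. Part (c) uses (b), root operators defined in three cases from a critical hyperplane, and a lemma on adapted strings (after \cite{Li}) along a reduced expression for the longest element of $W_0$.

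In this paper all three parts come from one operation. Each step of a walk has a sign, and the dimension is the number of positive steps. Reflecting the tail of a walk in a hyperplane of a simple root $\alpha$ reverses the signs of the $\alpha$-steps in the tail and of no others. Two such reflections therefore change exactly one sign. If we change the \emph{last} negative $\alpha$-step, then the walk is automatically still positively folded, and its dimension rises by one. We call this a \emph{flip}. Flipping for as long as possible gives (a) and (b), and flipping up from the lowest walk gives (c). The proof is constructive, and it quotes only the textbook facts listed in Section~\ref{subsec:geom}.

Several ingredients are borrowed. Reflecting one segment of a gallery and translating the remainder is the mechanism of the root operators of \cite{GL}, \cite{LP} and \cite{PR}, and the idea of bounding the dimension by raising a gallery goes back to \cite{GL}. Our positive steps are the load-bearing steps of \cite{GL}. For finite Weyl groups, H\"arterich \cite[\S1]{Ha} encodes galleries by their load-bearing steps and groups together those that differ only at the walls of one root. The inner product argument at the end of the proof of (c) is that of \cite[\S13.4, Lemma~B]{Hu}. What we add is the choice of the last negative step, and the observation that with this choice a short count of signs proves the whole theorem.

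\section{Alcove walks}\label{sec:walks}

The first two subsections fix notation and describe the walks that cannot be flipped. The third defines flips and computes their effect.

\subsection{Hyperplanes and alcoves}\label{subsec:geom}

Everything in this subsection is standard; see \cite[Chapters~IV--VI]{Bo}. The roots span a Euclidean space with inner product $\langle\cdot,\cdot\rangle$, and $\beta^\vee=2\beta/\langle\beta,\beta\rangle$. The simple reflection $s_i$ permutes $R^+\setminus\{\alpha_i\}$, so that $\langle\alpha_i^\vee,\rho\rangle=1$. The longest element $w_0$ of $W_0$ sends the simple roots to their negatives, in some order. Each orbit $W_0\mu$ in $P$ contains a unique dominant element $\mu^+$ and a unique antidominant element $\mu^-$. One can pass from $\mu^-$ to $\mu$, and from $\mu$ to $\mu^+$, by a sequence of moves
\begin{equation}\label{eq:move}
\nu\longmapsto s_i\nu=\nu-\langle\nu,\alpha_i\rangle\alpha_i^\vee
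\qquad\textrm{with}\qquad\langle\nu,\alpha_i\rangle<0.
\end{equation}
In particular $w\mu\preceq\mu^+$ for all $w\in W_0$.

For $\beta\in R^+$ and $k\in\ZZ$ let $H_{\beta,k}=\{x\mid\langle x,\beta\rangle=k\}$. We call $k$ the \emph{level} of this hyperplane and $\{x\mid \langle x,\beta\rangle>k\}$ its \emph{positive side}. The reflection in it is $s_{\beta,k}(x)=x-(\langle x,\beta\rangle-k)\beta^\vee$. These reflections generate the affine Weyl group $W$, which acts simply transitively on the alcoves. Let $C_0$ be the dominant Weyl chamber and let $c_0\subset C_0$ be the alcove with vertex $0$. We identify $x\in W$ with the alcove $xc_0$. The reflections in the walls of $c_0$ are $s_0,s_1,\ldots,s_n$.

The extended affine Weyl group is $\tilde W=P\rtimes W_0=W\rtimes\Omega$, where $\nu\in P$ acts by the translation $t_\nu$ and $\Omega$ is the stabiliser of $c_0$. The length $\ell(w)$ of $w\in\tilde W$ counts the hyperplanes separating $c_0$ from $wc_0$. If $H_{\beta,k}$ is one of them, then $\ell(s_{\beta,k}w)<\ell(w)$. For $u\in W_0$ the length is also the number of $\beta\in R^+$ with $\ell(us_{\beta,0})<\ell(u)$.

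\subsection{Walks and signs}

An \emph{alcove walk} of type $s_{i_1}\cdots s_{i_\ell}\gamma$, where $\gamma\in\Omega$, is a sequence $p=(x_0,\ldots,x_\ell)$ in $W$ with $x_0=1$ in which each step is either a \emph{crossing}, $x_j=x_{j-1}s_{i_j}$, or a \emph{fold}, $x_j=x_{j-1}$. Its end alcove is $x_\ell\gamma$ and its \emph{weight} is $\wt(p)=x_\ell\gamma(0)\in P$, a vertex of $x_\ell c_0$. Thus the end alcove lies in $t_\mu W_0$ exactly when $\wt(p)=\mu$.

The \emph{hyperplane of step $j$} is the one separating $x_{j-1}$ from $x_{j-1}s_{i_j}$. If it is $H_{\beta,k}$, we speak of a \emph{$\beta$-step} of level $k$. The step is \emph{positive} if $x_j$ lies on the positive side of this hyperplane, and \emph{negative} otherwise. A walk is \emph{positively folded} if all its folds are positive. Its \emph{dimension} is then the number of positive crossings plus the number of folds, that is,
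$$
\dim(p)=\#(\textrm{positive steps of }p).
$$

\begin{lemma}\label{lem:top}
We have $m_\la(0)=\la$, and every $p\in\cP(\vec\la)$ has at most $\langle\la,2\rho\rangle$ steps. If $p$ has no negative $\alpha$-step for any simple root $\alpha$, then $\wt(p)=\la$.
\end{lemma}

\begin{proof}
Since $m_\la$ is shortest in $W_0m_\la W_0$, no hyperplane through $0$ or through $m_\la(0)$ separates $c_0$ from $m_\la c_0$. Hence $m_\la c_0\subset C_0$, so $m_\la(0)=\la$, and each separating hyperplane $H_{\beta,k}$ has $0<k<\langle\la,\beta\rangle$. The unfolded walk of type $\vec m_\la$ crosses these hyperplanes once each and no others, so all its steps are positive crossings.

Let $N$ be the number of $\beta\in R^+$ with $\langle\la,\beta\rangle>0$. We have just seen that $\ell(m_\la)\leq\langle\la,2\rho\rangle-N$. If $u\in W_0^\la$ and $\langle\la,\beta\rangle=0$ then $\ell(us_{\beta,0})>\ell(u)$, and so $\ell(u)\leq N$. This bounds the number of steps.

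A walk of type $\vec u\cdot\vec m_\la$ with no negative $\alpha$-step for any simple $\alpha$ never leaves $C_0$. Its first $\ell(u)$ steps stay in $W_0$, so they stay at $1$. It then follows the unfolded walk of type $\vec m_\la$ to the end, because a fold in place of a positive crossing would be negative. So its weight is $m_\la(0)=\la$.
\end{proof}

\subsection{Flips}

Fix a simple root $\alpha$ and a walk $p$ of weight $\mu$. Let $k_1,\ldots,k_r$ be the levels of the $\alpha$-steps of $p$, in order, and put $k_0=0$ and $k_{r+1}=\langle\mu,\alpha\rangle$. After its $j$th $\alpha$-step the walk remains in one strip between consecutive $\alpha$-hyperplanes until the next $\alpha$-step or the end. This strip lies just below level $k_j$ if the step is negative, and just above it if the step is positive or $j=0$. Since $k_{j+1}$ is the level of one of the two edges of the strip, for $0\leq j\leq r$ we have
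\begin{equation}\label{eq:levels}
k_j-k_{j+1}\in
\begin{cases}
\{0,1\}&\textrm{if the $j$th $\alpha$-step is negative,}\\
\{0,-1\}&\textrm{otherwise.}
\end{cases}
\end{equation}

Suppose that step $a$ has hyperplane $H_{\alpha,k}$. To \emph{toggle} step $a$ is to replace $x_i$ by $s_{\alpha,k}x_i$ for all $i\geq a$. This gives a walk of the same type, in which step $a$ has changed from a crossing to a fold or the reverse, and no other step has. The hyperplanes of the steps $i\geq a$ are reflected along with the alcoves. Now $s_{\alpha,k}$ maps each half-space $\langle x,\beta\rangle>m$ to one of the form $\langle x,s_{\alpha,0}\beta\rangle>m'$, and $s_{\alpha,0}$ negates $\alpha$ and permutes the other positive roots. Therefore:
\begin{equation}\label{eq:toggle}
\parbox{0.85\textwidth}{\itshape Toggling an $\alpha$-step does not change which steps are $\alpha$-steps. It reverses the signs of that step and of all later $\alpha$-steps, and keeps every other sign.}
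\end{equation}

\begin{defn}
Suppose that $p$ has a negative $\alpha$-step, and let step $a$ be the last one. The \emph{flip} $\sigma_\alpha(p)$ is obtained by toggling the first $\alpha$-step after $a$, if there is one, and then toggling step $a$.
\end{defn}

\begin{prop}\label{prop:flip}
Let $p$ be a positively folded walk of weight $\mu$, and let $\alpha$ be a simple root.
\begin{enumerate}
\item[(a)] If $p$ has a negative $\alpha$-step, then $\sigma_\alpha(p)$ is a positively folded walk of the same type, of dimension $\dim(p)+1$ and of weight $\mu$ or $\mu+\alpha^\vee$.
\item[(b)] If $h\in\ZZ$ and $0\leq h\leq-\langle\mu,\alpha\rangle$, then some iterate of $\sigma_\alpha$ takes $p$ to a walk of weight $\mu+h\alpha^\vee$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{eq:toggle} the flip makes step $a$ positive and keeps all other signs, since later $\alpha$-steps are reversed twice. So the dimension rises by one. Only a toggled step can have become a fold. The toggled steps are positive in $\sigma_\alpha(p)$, because $a$ was the last negative $\alpha$-step of $p$. Hence $\sigma_\alpha(p)$ is positively folded. If step $a$ is the $j$th $\alpha$-step, then
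\begin{equation}\label{eq:weight}
\wt(\sigma_\alpha(p))=s_{\alpha,k_j}s_{\alpha,k_{j+1}}(\mu)=\mu+(k_j-k_{j+1})\alpha^\vee.
\end{equation}
(When $j=r$ there is only one toggle, but then $s_{\alpha,k_{r+1}}$ fixes $\mu$.) By \eqref{eq:levels} this is $\mu$ or $\mu+\alpha^\vee$.

(b) Repeated flips run through the negative $\alpha$-steps of $p$ from the last to the first. A flip at step $a$ does not move the hyperplanes of the steps $i\leq a$. So when the $j$th $\alpha$-step is flipped, $k_j$ and $k_{j+1}$ still have their original values. By \eqref{eq:weight} and \eqref{eq:levels}, the total multiple of $\alpha^\vee$ added to the weight is
$$
\sum_{j\textrm{th $\alpha$-step negative}}(k_j-k_{j+1})\ \geq\ \sum_{j=0}^r(k_j-k_{j+1})=-\langle\mu,\alpha\rangle.
$$
Each flip adds $0$ or $\alpha^\vee$, so the weight passes through $\mu+h\alpha^\vee$.
\end{proof}

\section{Proof of Theorem $\mathbf{C}'$}

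Put $\Delta(p)=\dim(p)-\langle\wt(p),\rho\rangle$. By Proposition~\ref{prop:flip}(a), flips preserve $\cP(\vec\la)$, and they lower neither the weight (in the order $\preceq$) nor $\Delta$. By Proposition~\ref{prop:flip}(b), each move \eqref{eq:move} on the weight of a walk can be carried out by flips.

\begin{proof}[Proof of Theorem $\mathbf{C}'$]
Let $p\in\cP(\vec\la)_\mu$, and apply flips, for any simple roots, for as long as possible. The dimension rises each time, so we stop at a walk $p'$ with no negative $\alpha$-step for any simple $\alpha$. Lemma~\ref{lem:top} gives $\wt(p')=\la$ and $\dim(p')\leq\langle\la,2\rho\rangle$. Therefore
\begin{equation}\label{eq:bounds}
\mu\preceq\la\qquad\textrm{and}\qquad\Delta(p)\leq\Delta(p')\leq\langle\la,\rho\rangle.
\end{equation}
The second inequality is (b). Flips also take $p$ to a walk of weight $\mu^+$, and the first inequality applies to that walk as well. So $w\mu\preceq\mu^+\preceq\la$ for all $w\in W_0$, which proves (a).

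For (c), take $u\in W_0^\la$ with $u\la=w_0\la$, and let $p_0$ be the unfolded walk of type $\vec u\cdot\vec m_\la$. It has weight $w_0\la$, so $\Delta(p_0)\geq-\langle w_0\la,\rho\rangle=\langle\la,\rho\rangle$. By \eqref{eq:bounds}, every walk obtained from $p_0$ by flips has $\Delta=\langle\la,\rho\rangle$. It thus suffices to reach each weight $\mu\in\Pi_\la$ from $p_0$ by flips. In view of the moves \eqref{eq:move}, we may assume that $\mu$ is antidominant.

Since $w_0\mu\preceq\la$, the initial weight satisfies $w_0\la\preceq\mu$. Suppose that we have reached a weight $\nu\preceq\mu$ with $\nu\neq\mu$, and write $\mu-\nu=\sum_id_i\alpha_i^\vee$ with $d_i\in\ZZ_{\geq0}$. As
$$
0<\langle\mu-\nu,\mu-\nu\rangle=\sum_id_i\langle\mu-\nu,\alpha_i^\vee\rangle,
$$
there is an $i$ with $d_i\geq1$ and $\langle\nu,\alpha_i\rangle<\langle\mu,\alpha_i\rangle\leq0$. By Proposition~\ref{prop:flip}(b) with $h=1$ we can reach $\nu+\alpha_i^\vee$, which is still $\preceq\mu$. Each such step lowers $\sum_id_i$ by one, so we arrive at $\mu$.
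\end{proof}

\begin{Example}
In type $A_2$ let $\theta=\alpha_1+\alpha_2$ and $\la=\theta^\vee$, so that $\vec m_\la=s_0$, and let $p_0$ have type $s_1s_2s_1s_0$. Applying $\sigma_{\alpha_1}$ once and then $\sigma_{\alpha_2}$ twice gives the following walks.
$$
\begin{array}{l|l|c|c}
(x_1,x_2,x_3,x_4)&\textrm{hyperplanes}&\textrm{signs}&\textrm{weight}\\ \hline
(s_1,\,s_1s_2,\,w_0,\,w_0s_0)&H_{\alpha_1,0},\,H_{\theta,0},\,H_{\alpha_2,0},\,H_{\theta,-1}&{-}{-}{-}{-}&-\theta^\vee\\
(1,\,s_2,\,s_2s_1,\,s_2s_1s_0)&H_{\alpha_1,0},\,H_{\alpha_2,0},\,H_{\theta,0},\,H_{\alpha_2,-1}&{+}{-}{-}{-}&-\alpha_2^\vee\\
(1,\,s_2,\,s_2s_1,\,s_2s_1)&H_{\alpha_1,0},\,H_{\alpha_2,0},\,H_{\theta,0},\,H_{\alpha_2,-1}&{+}{-}{-}{+}&0\\
(1,\,1,\,s_1,\,s_1s_0)&H_{\alpha_1,0},\,H_{\alpha_2,0},\,H_{\alpha_1,0},\,H_{\alpha_2,1}&{+}{+}{-}{+}&\alpha_2^\vee
\end{array}
$$
In each row the number of plus signs is $\langle\la+\mu,\rho\rangle$, where $\mu$ is the weight. A flip can leave the weight unchanged, but only if the walk is not of optimal dimension. For instance, the walk $(1,s_1,s_1s_2,w_0,w_0)$ has weight $0$ and dimension $1$, and $\sigma_{\alpha_1}$ takes it to the walk in the third row.
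\end{Example}

\begin{remark}
In the language used here, the root operator $\tilde e_i$ of \cite{PR} also changes one sign, namely that of the first negative crossing of the lowest $\alpha_i$-hyperplane that is crossed negatively. Flips select the step by a different rule, and we do not claim that they are crystal operators. In particular, we say nothing about the string parameters of the walk constructed above. For the walk of \cite{PR}, these are computed in a corollary to the theorem \cite[Corollary~3.2(c)]{PR}.
\end{remark}

\end{document}
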